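\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\def\baselinestretch{1.1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Reeb}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DC}{\mathcal{D}^{\mathrm{C}}}
\newcommand{\DR}{\mathcal{D}^{\mathrm{R}}}
\newcommand{\derpar}[2]{\frac{\partial #1}{\partial #2}}

\title{\sc A short proof of the\\ $k$-contact Darboux theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the Darboux theorem for polarized
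$k$-contact manifolds.
The coordinates are read off from the contact forms on a suitable
transversal to the Reeb distribution, and are then transported by the
Reeb flows.
The construction is the same for every~$k$ and uses no other Darboux theorem.
A dimension count shows that, for $k\geq2$, the coordinates are
automatically adapted to the polarization.
For $k=1$, where this last assertion is known to fail, the same construction
gives adapted coordinates whenever they exist.
\end{abstract}

\noindent\textbf{MSC\,2020 codes:} 53C15, 53D10, 53C12, 58A30, 70S05

\medskip
{\small\tableofcontents}

\section{Introduction}

Contact geometry is a natural language for mechanical systems with damping.
Its counterpart for field theories was introduced by Gaset, Gr\`acia,
Mu\~noz-Lecanda, Rivas and Rom\'an-Roy \cite{GGMRR}, who replaced the contact
form by a family of $k$ differential 1-forms $\eta^\alpha$, called a
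$k$-contact structure.
The main structural result of that work is a Darboux theorem
\cite[Theorem~3.10]{GGMRR}:
if the manifold has dimension $n+kn+k$ and the forms annihilate an integrable
distribution $\V$ of rank $nk$ (a \emph{polarization}), then locally
$$
\eta^\alpha=\d s^\alpha-p_i^\alpha\,\d q^i
\,,\qquad
\V=\left\langle\derpar{}{p_i^\alpha}\right\rangle .
$$
In these coordinates the $k$-contact field equations become the
Hamilton--De Donder--Weyl equations with dissipation terms.

The original argument (see also \cite[Theorem~7.1.11]{Rivas}) passes to the
local quotient by the Reeb distribution and applies there Awane's Darboux
theorem for $k$-symplectic manifolds \cite{Awane}, of which a simpler proof
was later given in \cite{GLRR}.
This requires $\V$ to descend to the quotient, which is not among the
hypotheses.
In the revised version of \cite{LRS}, de Lucas, Rivas and Sobczak observe
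that the assertion about $\V$ may indeed fail for $k=1$.
They give an independent proof of the corrected theorem, distinguishing the
cases $k=1$ and $k>1$, and show that in the second case the polarization is
unique.
They also obtain a Darboux theorem in which only the common kernel of the
forms is prescribed; an extension to higher-order jets appears in
\cite{deLucas}.

Our aim is to prove the theorem, with the forms $\eta^\alpha$ prescribed,
as directly as possible.
The idea is to restrict to a submanifold instead of projecting to a quotient.
We choose a transversal to the Reeb distribution which is \emph{a union of
leaves of}~$\V$.
On it the forms $\eta^\alpha$ are already linear combinations of $n$
differentials $\d q^i$, and their coefficients are the momenta.
The Reeb flows supply the remaining coordinates.
Thus nothing has to be known in advance about how $\V$ behaves under these
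flows, and the value of $k$ matters only in a final inequality.
The tools are the Frobenius theorem, flows of vector fields and the inverse
function theorem.
We need neither the contact, symplectic or $k$-symplectic Darboux theorems,
nor the Poincar\'e lemma, nor Moser's method.

The corrected statement is that of \cite{LRS}, and only the argument is
offered as a contribution.
(Our account of \cite{LRS} follows the summary in its introduction; we have
not compared the two proofs step by step.)
The separate ingredients have classical precedents.
Flowing out from a transversal is a usual step in the proof of the contact
Darboux theorem \cite[Chapter~22]{Lee}, and the Reeb vector fields are also
straightened in \cite{GGMRR}.
Taking the coefficients of a 1-form as fibre coordinates is the standard way
to normalize a Legendre fibration \cite[Chapter~20]{AGV}.
The final count is the first-order case of the one used in jet theory to
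prove the Lie--B\"acklund theorem \cite[Chapter~3]{KV}.

Section~\ref{prel} recalls $k$-contact structures and their Reeb vector fields.
Section~\ref{darboux} contains the theorem and its proof, followed by the
discussion of the polarization when $k=1$.
In Section~\ref{example} we carry out the construction on an example, which
also shows that this case is really exceptional.

All objects are smooth, and we use the summation convention, with
$1\leq i\leq n$ and $1\leq\alpha,\beta\leq k$.

\section{Preliminaries}
\label{prel}

\subsection{\texorpdfstring{$k$}{k}-contact structures and polarizations}

For 1-forms $\eta^1,\ldots,\eta^k$ on a manifold $M$, we write
$$
\DC=\bigcap_{\alpha}\ker\eta^\alpha
\,,\qquad
\DR=\bigcap_{\alpha}\ker\d\eta^\alpha \,.
$$

\begin{dfn}[\cite{GGMRR}]
The pair $(M,\eta^\alpha)$ is a \textbf{$k$-contact manifold} if the
\textbf{contact distribution} $\DC$ is regular of corank~$k$, the
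\textbf{Reeb distribution} $\DR$ is regular of rank~$k$, and
$$
\DC\cap\DR=\{0\}\,.
$$
When $\dim M=n+kn+k$, a \textbf{polarization} is an integrable distribution
$\V\subset\DC$ of rank~$nk$.
\end{dfn}

By the Frobenius theorem, a polarization is locally the common kernel of the
differentials of $n+k$ independent functions, its \emph{first integrals}.

\subsection{Reeb vector fields}

The following fact is from \cite{GGMRR}; we prove it so as to assume nothing
beyond the definition.

\begin{lem}
\label{reeb}
A $k$-contact manifold has unique vector fields $\Reeb_1,\ldots,\Reeb_k$
satisfying
\begin{equation}
\label{reebeq}
i(\Reeb_\beta)\eta^\alpha=\delta^\alpha_\beta
\,,\qquad
i(\Reeb_\beta)\d\eta^\alpha=0 \,.
\end{equation}
They form a frame of $\DR$.
Their local flows preserve every $\eta^\alpha$ and commute with each other.
\end{lem}
\begin{proof}
The bundle map $(\eta^1,\ldots,\eta^k)\colon\DR\to M\times\R^k$ is injective,
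hence an isomorphism, and the $\Reeb_\beta$ are the preimages of the standard
frame.
Cartan's formula gives $\Lie_{\Reeb_\beta}\eta^\alpha=0$.
So each flow preserves the forms, and therefore also the vector fields that
they determine through \eqref{reebeq}.
It follows that the flows commute.
\end{proof}

\section{The Darboux theorem}
\label{darboux}

\subsection{Statement and proof}

\begin{thm}[$k$-contact Darboux theorem]
\label{main}
Let $(M,\eta^\alpha)$ be a $k$-contact manifold of dimension $n+kn+k$ with a
polarization $\V$.
Every point $x\in M$ has a chart $(U;q^i,p_i^\alpha,s^\alpha)$ in which
\begin{equation}
\label{normal}
\eta^\alpha=\d s^\alpha-p_i^\alpha\,\d q^i
\,,\qquad
\Reeb_\alpha=\derpar{}{s^\alpha}
\,,\qquad
\DR|_U=\left\langle\derpar{}{s^\alpha}\right\rangle .
\end{equation}
If $k\geq2$, then moreover
\begin{equation}
\label{adapted}
\V|_U=\left\langle\derpar{}{p_i^\alpha}\right\rangle .
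\end{equation}
\end{thm}

\begin{proof}
{\bf (i)} \emph{The transversal.}
Take $n+k$ independent first integrals of $\V$ near $x$, vanishing at~$x$.
Since $\V_x\cap\DR_x=\{0\}$, the differentials of $k$ of them restrict to a
basis of $(\DR_x)^*$.
Call these $z^\alpha$, and call the others $u^i$.
The submanifold $\jmath\colon S=\{z^1=\dots=z^k=0\}\hookrightarrow M$ then
satisfies $\Tan_xM=\DR_x\oplus\Tan_xS$.
Each $\eta^\alpha$ annihilates $\V$, so it is a combination of the $\d u^i$
and the $\d z^\beta$ with smooth coefficients.
Hence, with $q^i=u^i|_S$, there are functions $p_i^\alpha$ on $S$ such that
$$
\jmath^*\eta^\alpha=-p_i^\alpha\,\d q^i \,.
$$

{\bf (ii)} \emph{The flow.}
Let $\varphi^\alpha$ be the local flow of $\Reeb_\alpha$, and put
$$
\Phi(s,y)=\varphi^1_{s^1}\circ\dots\circ\varphi^k_{s^k}(y)
\,,\qquad y\in S\,.
$$
As the flows commute, $\Tan\Phi$ sends $\partial/\partial s^\alpha$ to
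$\Reeb_\alpha$.
By transversality, after shrinking $S$, the map $\Phi$ is a diffeomorphism of
$B\times S$ onto a neighbourhood $U$ of $x$, for a small open cube
$B\subset\R^k$ centred at~$0$.
The form $\Phi^*\eta^\alpha$ takes the value $\delta^\alpha_\beta$ on
$\partial/\partial s^\beta$.
On each $\{s\}\times S$ it restricts to $\jmath^*\eta^\alpha$, because the
flows preserve $\eta^\alpha$.
So, identifying $U$ with $B\times S$ through $\Phi$,
$$
\eta^\alpha=\d s^\alpha-p_i^\alpha\,\d q^i
\,,\qquad
\d\eta^\alpha=\d q^i\wedge\d p_i^\alpha \,.
$$

{\bf (iii)} \emph{The coordinates.}
By these two formulas, a vector annihilated by all the $\d q^i$,
$\d p_i^\alpha$ and $\d s^\alpha$ belongs to $\DC\cap\DR=\{0\}$.
There are $n+kn+k=\dim M$ of these differentials, so they form a coframe.
Shrinking $S$ once more, $(q^i,p_i^\alpha,s^\alpha)$ are coordinates on
$U=B\times S$, and \eqref{normal} holds.

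{\bf (iv)} \emph{The polarization.}
Fix $y\in U$, and let $r$ be the rank of the linear map
$\pi=(\d q^1,\ldots,\d q^n)\colon\V_y\to\R^n$.
If $v\in\ker\pi$, then $\d s^\alpha(v)=\eta^\alpha(v)=0$, so
$v=v_i^\alpha\,\partial/\partial p_i^\alpha$.
Now, $\d\eta^\alpha$ vanishes on $\V\times\V$, since $\eta^\alpha$ vanishes on
the leaves of~$\V$.
Therefore
$$
0=\d\eta^\alpha(w,v)=v_i^\alpha\,\d q^i(w)
\qquad\text{for every } w\in\V_y \,.
$$
That is, each of the $k$ rows $(v_1^\alpha,\ldots,v_n^\alpha)$ lies in the
annihilator of $\operatorname{Im}\pi$, whose dimension is $n-r$.
Consequently
$$
nk=r+\dim\ker\pi\;\leq\; r+k(n-r)=nk-(k-1)\,r \,.
$$
If $k\geq2$, this forces $r=0$.
Then $\V_y=\ker\pi\subset\langle\partial/\partial p_i^\alpha\rangle$, and both
spaces have dimension~$nk$.
\end{proof}

\begin{obs}\rm
Step (iv) uses only \eqref{normal}, and so it applies in the same chart to any
other polarization.
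Thus, for $k\geq2$, the polarization is unique, as found in \cite{LRS}, and by
\eqref{adapted} it is invariant under the Reeb flows.
The invariance needed in the quotient argument is here a consequence of the
theorem.
\end{obs}

\begin{obs}\rm
The proof also shows why the $k$-symplectic Darboux theorem can be avoided.
That theorem starts from closed 2-forms, for which primitives vanishing on the
polarization have to be produced.
In the $k$-contact setting such primitives are part of the data: they are the
forms $\eta^\alpha$.
\end{obs}

\subsection{The polarization when \texorpdfstring{$k=1$}{k=1}}

In \cite{GGMRR} the equality \eqref{adapted} is asserted for $k=1$ as well.
In that case it holds only under an extra condition, which is the flatness
condition of the theory of Legendre foliations \cite{Pang}.
The chart constructed above is enough to see this.

\begin{prop}
\label{kone}
Let $k=1$ in Theorem~\ref{main}.
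A chart around $x$ satisfying both \eqref{normal} and \eqref{adapted} exists
if, and only if, the local flow of the Reeb vector field $\Reeb$ preserves
$\V$ near~$x$.
\end{prop}
\begin{proof}
The condition is necessary, because the flow of $\partial/\partial s$
preserves $\langle\partial/\partial p_i\rangle$.
Conversely, perform steps (i)--(iii) in a neighbourhood where it holds.
For $y\in S$, the space $\V_y$ is tangent to $S$ and is annihilated by the
$\d u^i$, hence by the $\d q^i$.
So $r=0$ in step (iv), and \eqref{adapted} holds along~$S$.
Both sides of \eqref{adapted} are invariant under the Reeb flow, so they agree
on all of $U=B\times S$.
\end{proof}

\section{An example}
\label{example}

That \eqref{adapted} can fail for $k=1$ was pointed out in \cite{LRS}.
A familiar instance is the unit cotangent bundle of the Euclidean plane, which
we enlarge so as to cover every $n\geq1$.
On $\R^{2n+1}$, with coordinates $(a,b,\theta,\xi^j,\zeta_j)$,
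$2\leq j\leq n$, let
$$
\eta=\cos\theta\,\d a+\sin\theta\,\d b-\zeta_j\,\d\xi^j
\,,\qquad
\V=\left\langle\derpar{}{\theta},\derpar{}{\zeta_j}\right\rangle .
$$
Since
$\d\eta=\d\theta\wedge(-\sin\theta\,\d a+\cos\theta\,\d b)+\d\xi^j\wedge\d\zeta_j$,
the form $\eta$ is a contact form, with
$$
\Reeb=\cos\theta\,\derpar{}{a}+\sin\theta\,\derpar{}{b}\,,
$$
and $\V$ is a polarization.
However,
$$
\left[\derpar{}{\theta},\Reeb\right]
=-\sin\theta\,\derpar{}{a}+\cos\theta\,\derpar{}{b}
$$
is nowhere in $\V$.
By Proposition~\ref{kone}, no chart satisfies both \eqref{normal} and
\eqref{adapted}.

Let us follow the proof of Theorem~\ref{main} at the origin, for $n=1$.
We take $z=a$ and $u=b$, so that $S=\{a=0\}$ and
$\jmath^*\eta=\sin\theta\,\d b$.
The Reeb flow carries $(0,\,b-a\tan\theta,\,\theta)\in S$ to $(a,b,\theta)$ in
time $a/\cos\theta$.
The resulting coordinates, on $|\theta|<\pi/2$, are
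$$
q=b-a\tan\theta
\,,\qquad
p=-\sin\theta
\,,\qquad
s=\frac{a}{\cos\theta}\,,
$$
and one checks that $\eta=\d s-p\,\d q$.
As $\partial q/\partial\theta=-a/\cos^2\theta$, the distributions $\V$ and
$\langle\partial/\partial p\rangle$ agree precisely along~$S$.

\section{Conclusions and outlook}

We have obtained Darboux coordinates on a polarized $k$-contact manifold from
the first integrals of the polarization and the Reeb flows, by one
construction valid for all~$k$.
This proves every assertion of \cite[Theorem~3.10]{GGMRR} for $k\geq2$.
For $k=1$ it proves the normal form of $\eta$ and $\Reeb$, and it proves the
remaining assertion, about $\V$, in exactly the cases where it is true.

The only property of the Reeb vector fields used in step (ii), besides
\eqref{reebeq}, is that they are commuting symmetries of the forms.
It would be interesting to try the same choice of transversal for the
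degenerate structures that arise from singular Lagrangians, where the Reeb
vector fields are no longer unique.

\end{document}
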